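\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmAp}{Theorem A$'$}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{A sharp form of Weyl's equidistribution theorem\\ for generalized polynomials}
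\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bergelson, H{\aa}land Knutson and Son proved that if a generalized polynomial $q$ tends to infinity in density, then $\la q(n)$ is well distributed mod $1$ for all $\la$ outside a countable set. We determine how large this exceptional set can be. If $q$ is written with $m$ integer parts, then, whatever its degree and number of variables, the exceptional set lies either in one $\Q$-subspace of $\R$ of dimension $m+1$ or in finitely many $\Q$-subspaces of dimension at most $m$. Every set of either kind occurs. The same subspaces contain the exceptions along the primes, and they can be computed when $q$ has algebraic coefficients. We also show that the rational solutions of any Diophantine equation can be encoded by the non-exceptional points of such a subspace.
\end{abstract}

\section{Introduction}

Let $f(n)=a_kn^k+\dots+a_0$ be a non-constant real polynomial. By Weyl's theorem \cite{W}, the sequence $\la f(n)$ fails to be uniformly distributed mod $1$ exactly when $\la a_1,\dots,\la a_k$ are all rational. The exceptional $\la$ thus form a $\Q$-subspace of $\R$ of dimension at most one. The purpose of this paper is to find the counterpart of this statement for \emph{generalized polynomials}, the functions $\Z^d\to\R$ built from real polynomials by sums, products and the integer part $[\cdot]$.

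Put $e(u)=e^{2\pi iu}$. We write $\Av_n a(n)=c$ if the averages of $a$ along every F{\o}lner sequence in $\Z^d$ converge to $c$. The \emph{density} of $S\subset\Z^d$ is $\Av_n1_S(n)$. A function $u:\Z^d\to\R$ is \emph{well distributed (w.d.)\ mod $1$ along $S$} if
\[
\Av_n 1_S(n)e(ku(n))=0\qquad\text{for all }k\in\Z\setminus\{0\}.
\]
When $S=\Z^d$ we omit the reference to $S$. For generalized polynomials, uniform distribution and well distribution are equivalent \cite{BL}. The \emph{exceptional set} of $q$ is
\[
E(q)=\{\la\in\R:\la q\text{ is not w.d.\ mod }1\}.
\]

H{\aa}land \cite{H1,H2} proved uniform distribution under independence conditions on the coefficients, and found $E(q)$ for several families. For instance, $E(n[\sqrt2n])=\Q(\sqrt2)$. Bergelson and Leibman \cite{BL} represented bounded generalized polynomials by orbits on nilmanifolds. Leibman \cite{Lei} gave a canonical form, from which the limiting distribution of any one sequence $\{\la q(n)\}$ can be found. Using this form, Bergelson, H{\aa}land Knutson and Son \cite[Theorem A]{BKS} proved that $E(q)$ is countable if and only if $q$ is \emph{adequate}, that is, $\{n:|q(n)|<L\}$ has natural density zero for every $L$.

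Their proof discards all quotients $v/u$ with $u\ne0$ and $v$ in certain finite-dimensional $\Q$-spaces, and such quotients usually span a space of infinite dimension. At the end of \cite[Section 3]{BKS} they point out that describing $E(q)$ for a general adequate $q$ is hard. More recent work treats distribution functions and discrepancy for particular families \cite{MT} and convergence of multiple ergodic averages \cite{Liu}. To our knowledge the general bound on $E(q)$ has not been improved.

It turns out that the size of $E(q)$ is governed by the number of brackets alone. We say that $q$ is \emph{written with $m$ brackets} if it has a formula in which at most $m$ distinct expressions occur inside $[\cdot]$ or $\{\cdot\}$. A \emph{cell} of the formula is a subset of $\Z^d$ defined by finitely many polynomial inequalities between the fractional parts of these expressions, together with congruence conditions on $n$ and on their integer parts (Definition \ref{def-cell}). For $d=1$, every residue class is a cell. Put
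\[
E^*(q)=\{\la\in\R:\text{there is a cell along which }\la q\text{ is not w.d.\ mod }1\}.
\]
This set may depend on the formula, and it always contains $E(q)$. Call a subset of $\R$ an \emph{$m$-arrangement} if it is either a $\Q$-subspace of dimension $m+1$, or a non-empty finite union of $\Q$-subspaces of dimension at most $m$.

\begin{thmA}
Let $m\ge0$, and let $q:\Z^d\to\R$ be a generalized polynomial written with $m$ brackets.
\begin{enumerate}
\item[(i)] If $q$ is adequate, then $E^*(q)$ is an $m$-arrangement contained in the field generated by the coefficients of $q$. In particular, $E(q)$ is contained in an $m$-arrangement.
\item[(ii)] If $q$ is not adequate, then $\R\setminus E(q)$ is contained in the union of an $m$-arrangement and a closed discrete set.
\end{enumerate}
Conversely, every $m$-arrangement is equal to $E(q)$ for some adequate $q:\Z\to\R$ written with $m$ brackets.
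\end{thmA}

For $m=0$ this is Weyl's bound. It follows from (i) that, for adequate $q$, any rationally independent set of real numbers has only finitely many exceptional members. If the coefficients of $q$ are algebraic, the subspaces can be computed (Remark \ref{rem-effective}).

There is also a sharp bound for several multipliers. It leads to a finite-dimensional version of \cite[Theorem B]{BKS}, given in Corollary \ref{cor-torus}.

\begin{thmB}
Let $q_1,\dots,q_k,h:\Z^d\to\R$ be generalized polynomials written with $m$ brackets altogether. Suppose that every non-trivial real linear combination of $q_1,\dots,q_k$ is adequate. Then $\la_1q_1+\dots+\la_kq_k+h$ is w.d.\ mod $1$ for all $\la\in\R^k$ outside a finite union of affine $\Q$-subspaces of dimension at most $k(m+1)$. For no $k$ and $m$ can this dimension be lowered.
\end{thmB}

Let $p_1<p_2<\cdots$ be the primes. Combining Theorem A with a transference lemma from \cite{BKS}, we obtain the following sharpening of their Theorem A$'$.

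\begin{thmAp}
If $q:\Z\to\R$ is adequate and $\la\notin E^*(q)$, then $(\la q(p_n))_{n\in\N}$ is uniformly distributed mod $1$.
\end{thmAp}

One would like $E(q)$ itself to be a finite union of subspaces. This is false, and the set $E^*(q)\setminus E(q)$ can be as complicated as the solution set of a Diophantine equation.

\begin{thmC}
Let $f\in\Z[u_1,\dots,u_s]$ be non-zero. Let $1,\al_0,\dots,\al_s$ be rationally independent real numbers, and let $V$ be their $\Q$-span. There is an explicit adequate generalized polynomial $q:\Z\to\Z$, with coefficients in $\Q(\al_0,\dots,\al_s)$, such that
\[
E(q)=V\setminus\bigl\{b+c(\al_0+u_1\al_1+\dots+u_s\al_s):\ b,c\in\Q,\ c\ne0,\ u\in\Q^s,\ f(u)=0\bigr\}.
\]
\end{thmC}

Thus Hilbert's tenth problem over $\Q$ reduces to deciding whether $E(q)$ is a finite union of subspaces (Remark \ref{rem-h10}).

Two ideas in the proof of Theorem A come from the earlier theory: the use of nilmanifolds \cite{BL}, and the piecewise reduction to a jointly equidistributed family of fractional parts \cite{Lei}. We do not use the canonical form, because passing to it can increase the number of brackets. Instead we treat the integer parts as independent variables, and prove that the fractional parts are jointly equidistributed unless there is an evident algebraic obstruction. For this we count lattice points by combining a mean value formula of Siegel's type \cite{S,V} with equidistribution of a unipotent flow, as Dani and Margulis \cite{DM} did for quadratic forms.

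Section \ref{sec-prelim} sets up the algebraic language, and Section \ref{sec-free} contains the equidistribution theorem. Theorems A and B are proved in Sections \ref{sec-A} and \ref{sec-B}. Section \ref{sec-primes} deals with primes and recurrence, and Section \ref{sec-C} with Theorem C.

\section{Preliminary material on towers of brackets}\label{sec-prelim}

Throughout, $t=(t_1,\dots,t_d)$ and $K$ is a subfield of $\R$.

\subsection{Towers and cells}

\begin{defi}
A \emph{tower} of height $m\ge0$ over $K$ is a sequence $\T=(P_1,\dots,P_m)$ of polynomials $P_j\in K[t,y_1,\dots,y_{j-1}]$. We put
\[
N=d+m,\qquad z=(z_1,\dots,z_N)=(t,y_1,\dots,y_m),\qquad x_j=P_j-y_j\in K[z].
\]
For $n\in\Z^d$ we define successively $y_j(n)=[P_j(n,y_1(n),\dots,y_{j-1}(n))]$, and we write $z(n)=(n,y(n))$ and $x(n)=x(z(n))$.
\end{defi}

Thus $x_j(n)$ is the fractional part of the $j$th bracketed expression, and
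\begin{equation}\label{eq-tube}
z(n)\text{ is the only point }v\in\Z^N\text{ with }t(v)=n\text{ and }x(v)\in[0,1)^m.
\end{equation}
List the bracketed expressions of a formula, inner ones first, and replace $\{u\}$ by $u-[u]$. This shows that $q$ is written with $m$ brackets and coefficients in $K$ precisely when $q(n)=Q(z(n))$ for a tower of height $m$ over $K$ and some $Q\in K[z]$.

For each $j$ we have $K[t,y_1,\dots,y_j]=K[t,x_1,\dots,x_j]$. Hence $(t,x)$ is a second polynomial coordinate system on $\R^N$, with Jacobian $\pm1$. Let $D_i$ be the derivation $\partial/\partial t_i$ \emph{taken in the coordinates $(t,x)$}, and write $DP=(D_1P,\dots,D_dP)$. The $D_i$ commute and preserve $K[z]$. Moreover
\begin{equation}\label{eq-D}
D_it_k=\delta_{ik},\qquad D_iy_j=D_iP_j\in K[t,y_1,\dots,y_{j-1}],\qquad \ker D=\R[x].
\end{equation}

\begin{defi}
A polynomial $P\in\R[z]$ is \emph{degenerate} for $\T$ if it belongs to the $\Q$-vector space $\R[x]+\Q[z]$. Equivalently, $DP=DR$ for some $R\in\Q[z]$. The tower $\T$ is \emph{free} if, for every $j$, the polynomial $P_j$ is not degenerate for $(P_1,\dots,P_{j-1})$.
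\end{defi}

For $m=0$ the degenerate polynomials are those in $\R+\Q[t]$, which are the exceptions in Weyl's theorem.

\begin{defi}\label{def-cell}
A \emph{cell} of $\T$ is a set of the form
\begin{equation}\label{eq-cell}
S=\{n\in\Z^d: x(n)\in A_{z(n)\bmod M}\},
\end{equation}
where $M\in\N$ and $A_a\subset[0,1)^m$ is a semialgebraic set for each $a\in(\Z/M\Z)^N$.
\end{defi}

The modulus $M$ can be replaced by any multiple of it, so the cells form a Boolean algebra. A cell of an initial segment of $\T$ is also a cell of $\T$.

\subsection{Reduction to free towers}

\begin{lemma}\label{lem-red}
Let $\T$ be a tower of height $m$ over $K$. There are a partition $\Z^d=S_1\cup\dots\cup S_r$ and free towers $\T_i$ over $K$, of heights $m_i\le m$ and with variables $z^{(i)},x^{(i)}$, such that:
\begin{enumerate}
\item[(a)] $z(n)=\pi_i(z^{(i)}(n))$ on $S_i$, where $\pi_i$ is a polynomial map with rational coefficients;
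\item[(b)] $S_i$ is a cell of $\T$, and a subset of $S_i$ is a cell of $\T$ if and only if it is a cell of $\T_i$;
\item[(c)] either $r=1$, or $m_i\le m-1$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. In addition to (a), we arrange that $S_i$ is a cell of both towers, and that on $S_i$ the following holds: $z^{(i)}(n)$ and $x^{(i)}(n)$ are fixed subvectors of $z(n)$ and $x(n)$, and $x(n)$ is a real polynomial function of $x^{(i)}(n)$. These properties imply (b). Indeed, on $S_i$, semialgebraic conditions on one of $x(n),x^{(i)}(n)$ are semialgebraic conditions on the other, and the same holds for congruence conditions on $z(n),z^{(i)}(n)$.

Let $S$ be a member of the partition for $(P_1,\dots,P_{m-1})$, and let $\T'$ be its free tower, with variables $z',x'$. By (a), there is $P'\in K[z']$ such that $P_m(z(n))=P'(z'(n))$ on $S$. If $P'$ is not degenerate for $\T'$, keep $S$ and append $P'$ to $\T'$. The resulting tower is free, and on $S$ its new variables take the values $y_m(n)$ and $x_m(n)$.

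Otherwise $P'=F(x')+R(z')$ with $R$ rational. The function
\[
c(n)=\bigl[F(x'(n))+\{R(z'(n))\}\bigr]-\{R(z'(n))\}
\]
takes finitely many values, all rational, and its level sets are cells of $\T'$. Split $S$ according to the value $c$ of this function, and assign the tower $\T'$ to each part. On such a part,
\[
y_m(n)=R(z'(n))+c,\qquad x_m(n)=F(x'(n))-c.
\]
The parts are cells of $\T'$ contained in $S$. By the induction hypothesis they are cells of $(P_1,\dots,P_{m-1})$, and hence of $\T$.

Finally, the partition has one member until the degenerate case first occurs. From then on, each of the free towers has lost at least one bracket. This gives (c).
\end{proof}

\section{Equidistribution of free towers}\label{sec-free}

In this section $\T$ is a free tower of height $m$.

\begin{thm}\label{thm-free}
For every $M\in\N$, $a\in\Z^N$ and Riemann integrable function $\chi$ on $[0,1)^m$,
\[
\Av_n\,\chi(x(n))\,1_{a+M\Z^N}(z(n))=M^{-N}\int_{[0,1)^m}\chi(x)\,dx .
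\]
\end{thm}

\subsection{Auxiliary lemmas}

By \eqref{eq-D}, we can successively assign integer weights $1\le w_1\le\dots\le w_N$ to $z_1,\dots,z_N$ so that each $D_iz_k$ has weight less than $w_k$. Here the weight of a polynomial is its weighted degree, and $0$ has weight $-\infty$. Let $\mathfrak u$ be the Lie algebra of all derivations $X$ of $\R[z]$ such that $Xz_k$ has weight less than $w_k$ for every $k$. Its elements lower the weight of every non-zero polynomial. Hence $\mathfrak u$ acts faithfully and nilpotently on the finite-dimensional space $\mathcal P$ of polynomials of weight at most $w_N$.

Call $X\in\mathfrak u$ rational if it preserves $\Q[z]$, and call a subspace of $\mathfrak u$ rational if it is spanned by rational elements. Let $\g$ be the smallest rational subalgebra of $\mathfrak u$ which contains $D_1,\dots,D_d$.

We regard $X\in\mathfrak u$ as a vector field on $\R^N$ and write $\exp X$ for its time-one map, so that $P\circ\exp X=\sum_jX^jP/j!$. This map is \emph{triangular}: its $k$th coordinate is $z_k$ plus a polynomial in $z_1,\dots,z_{k-1}$. Let $G=\exp\g$. Through its action $P\mapsto P\circ g^{-1}$ on $\mathcal P$, written in the monomial basis, $G$ is the group of real points of a unipotent algebraic group over $\Q$.

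\begin{lemma}\label{lem-trans}
There are rational $X_1,\dots,X_N\in\g$ such that
\[
\tau(s)=\exp(s_1X_1)\cdots\exp(s_NX_N)\,0
\]
is a triangular map of $\R^N$. In particular, $G$ acts transitively on $\R^N$.
\end{lemma}

\begin{proof}
By triangularity, $G$ acts on the space $\R^k$ of the first $k$ coordinates. This action commutes with translations along the last basis vector $\mathbf e_k$. We find successively rational $X_k\in\g$ such that the first $k$ coordinates of the vector $X_k(0)$ are $(0,\dots,0,1)$. Then $\exp(s_kX_k)0=s_k\mathbf e_k$ in $\R^k$. Writing $g_k(s)=\exp(s_1X_1)\cdots\exp(s_kX_k)$, we get
\[
\tau_k(s):=g_k(s)0=g_{k-1}(s_1,\dots,s_{k-1})0+s_k\mathbf e_k\quad\text{in }\R^k .
\]
By induction, $\tau_k$ is triangular with rational coefficients, and so is its inverse.

Suppose that $X_1,\dots,X_{k-1}$ have been found but $X_k$ does not exist. The conditions on $X_k$ are linear equations over $\Q$, so they have no real solution either. Thus every $X\in\g$ whose vector field on $\R^{k-1}$ vanishes at $0$ also has a vector field on $\R^k$ vanishing at $0$. Now suppose that $\exp X\in G$ fixes $0\in\R^{k-1}$. The polynomial curve $s\mapsto\exp(sX)0$ in $\R^{k-1}$ vanishes on $\Z$, hence identically. Therefore $\exp X$ fixes $0\in\R^k$.

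It follows that the orbit of $0$ in $\R^k$ projects injectively to $\R^{k-1}$. This orbit contains the points
\[
g_{k-1}(\tau_{k-1}^{-1}(u))0=(u,R(u)),\qquad u\in\R^{k-1},
\]
where $R$ is a polynomial with rational coefficients. So the orbit is the graph of $R$, and all translates of this graph along $\mathbf e_k$ are orbits too. Hence $z_k-R(z_1,\dots,z_{k-1})$ is $G$-invariant, and therefore lies in $\ker D$.

If $k\le d$ this is impossible, since $D_k(z_k-R)=1$. If $k=d+j$, then $P_j-R=x_j+(y_j-R)$ lies in
\[
\ker D\cap\R[t,y_1,\dots,y_{j-1}]=\R[x_1,\dots,x_{j-1}],
\]
which contradicts freeness.
\end{proof}

\begin{lemma}\label{lem-deg}
Let $R\in\Q[z]$, and let $\Delta\ge0$ be an integer. If every $D_iR$ has weight less than $\Delta$, then $\deg R\le\Delta w_1\cdots w_N$. In particular, $DR=0$ implies that $R$ is constant.
\end{lemma}

\begin{proof}
The $X\in\mathfrak u$ for which $XR$ has weight less than $\Delta$ form a rational subalgebra, which must contain $\g$. So every product of $\Delta+1$ elements of $\g$ annihilates $R$. Consequently
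\[
R(\tau(s))=(e^{s_NX_N}\cdots e^{s_1X_1}R)(0)
\]
has degree at most $\Delta$ in $s$. In the same way, the $k$th coordinate of $\tau$ has degree at most $w_k$. Since $\tau$ is triangular, the $k$th coordinate of $\tau^{-1}$ has degree at most $w_1\cdots w_k$. The lemma follows from $R=(R\circ\tau)\circ\tau^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-free}}

Let $\Gamma$ consist of the elements of $G$ whose matrix on $\mathcal P$ is integral and congruent to the identity mod $M$. We use two classical facts.
\begin{enumerate}
\item[(1)] $\Gamma$ is a cocompact lattice in $G$, and the $\Q$-span of $\log\Gamma$ is the set of rational elements of $\g$ \cite[Chapter II]{R}. Let $\mu$ be the $G$-invariant probability measure on $G/\Gamma$.
\item[(2)] If no non-zero Lie algebra homomorphism $\g\to\R$ defined over $\Q$ vanishes at $X\in\g$, then the flow $\exp(sX)$ on $G/\Gamma$ is uniquely ergodic \cite{AGH,P}.
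\end{enumerate}

The kernel of a homomorphism as in (2) is a proper rational subalgebra of $\g$, so it does not contain all the $D_i$. There are only countably many such kernels, and hence (2) applies to some real linear combination of the $D_i$. It follows that the $\R^d$-action $\phi_s=\exp(s_1D_1+\dots+s_dD_d)$ on $G/\Gamma$ is uniquely ergodic.

The set $\Lambda=a+M\Z^N$ is $\Gamma$-invariant. So for $f\in C_c(\R^N)$ the formula $\widehat f(g\Gamma)=\sum_{v\in\Lambda}f(gv)$ defines a continuous function on $G/\Gamma$. We claim that
\begin{equation}\label{eq-siegel}
\int_{G/\Gamma}\widehat f\,d\mu=M^{-N}\int_{\R^N}f(z)\,dz .
\end{equation}
The left side is the integral of $f$ against the measure $\nu(B)=\int|g\Lambda\cap B|\,d\mu(g\Gamma)$. By triangularity, $g\Lambda$ has exactly one point in each translate of $[0,M)^N$. Thus $\nu$ is a $G$-invariant Radon measure which gives this box mass $1$. Lebesgue measure is also $G$-invariant. Since $G$ is transitive by Lemma \ref{lem-trans}, the two measures are proportional, and \eqref{eq-siegel} follows.

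Take $f(z)=\psi(t)\chi(x(z))$, where $\psi\in C_c(\R^d)$, $\int\psi=1$ and $\chi\in C_c(\R^m)$. Then $\int f=\int\chi$. In the coordinates $(t,x)$ we have $\phi_s(t,x)=(t+s,x)$, so
\[
\widehat f(\phi_{-s}\Gamma)=\sum_{v\in\Lambda}\psi(t(v)-s)\,\chi(x(v)).
\]
Let $\Phi$ run through a F{\o}lner sequence in $\Z^d$, and integrate this identity over $s\in\Phi+[0,1)^d$. These sets form a F{\o}lner sequence in $\R^d$. The integral of $\psi(t(v)-s)$ equals $1_\Phi(t(v))$ unless $t(v)$ is within a bounded distance of both $\Phi$ and its complement. There are $o(|\Phi|)$ such values of $t(v)$, and each of them comes from boundedly many $v$ with $\chi(x(v))\neq0$. By unique ergodicity and \eqref{eq-siegel},
\[
\frac1{|\Phi|}\sum_{v\in\Lambda,\ t(v)\in\Phi}\chi(x(v))\longrightarrow M^{-N}\int_{\R^m}\chi .
\]
Approximation from above and below extends this to compactly supported Riemann integrable $\chi$. If $\chi$ vanishes outside $[0,1)^m$, then by \eqref{eq-tube} this is the assertion of the theorem. \qed

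\medskip
Bounded semialgebraic sets are Jordan measurable. So every cell of a free tower has a density, and by Lemma \ref{lem-red} the same holds for any tower. We also obtain Weyl's dichotomy for polynomials in $z(n)$.

\begin{cor}\label{cor-weyl}
Let $\T$ be free, let $P\in\R[z]$, and let $S$ be the cell \eqref{eq-cell}.
\begin{enumerate}
\item[(i)] If $P$ is not degenerate, then $P(z(n))$ is w.d.\ mod $1$ along $S$.
\item[(ii)] Suppose that $P=F(x)+R$ with $R\in\Q[z]$, and choose $M$ so that $MR\in\Z[z]$. Then
\begin{equation}\label{eq-limit}
\Av_n1_S(n)e(P(z(n)))=M^{-N}\sum_{a\bmod M}e(R(a))\int_{A_a}e(F(x))\,dx .
\end{equation}
If $S$ has positive density, it contains a cell along which $P(z(n))$ is not w.d.\ mod $1$.
\end{enumerate}
\end{cor}

\begin{proof}
In case (i) the tower $(P_1,\dots,P_m,P)$ is free, and $x_{m+1}(n)=\{P(z(n))\}$. Apply Theorem \ref{thm-free} to this tower and the functions $1_{A_a}(x)e(kx_{m+1})$, $k\neq0$, and sum over the residue classes.

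Formula \eqref{eq-limit} follows directly from Theorem \ref{thm-free}. If $S$ has positive density, then some $A_a$ contains a ball $B$ on which $F$ varies by less than $1/4$. For the cell $\{n:z(n)\equiv a\bmod M,\ x(n)\in B\}$, the right side of \eqref{eq-limit} is not zero.
\end{proof}

\section{Proof of Theorem A}\label{sec-A}

\subsection{A bound for the dimension}

\begin{prop}\label{prop-dim}
Let $\T$ be a free tower of height $m$ over $K$. Let $Q_1,\dots,Q_k\in K[z]$ be linearly independent over $\R$ modulo $\R[x]$. Then
\[
V=\{\la\in\R^k:\la_1Q_1+\dots+\la_kQ_k\text{ is degenerate}\}
\]
is a $\Q$-subspace of $K^k$ of dimension at most $k(m+1)$.
\end{prop}

\begin{proof}
We have $\la\in V$ if and only if
\begin{equation}\label{eq-lin}
\la_1DQ_1+\dots+\la_kDQ_k=DR
\end{equation}
for some $R\in\Q[z]$ with $R(0)=0$. So $V$ is a $\Q$-space. The $DQ_l$ are linearly independent over $\R$. For given $R$, the vector $\la$ is therefore the unique solution of a linear system over $K$, and $V\subset K^k$.

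Take $s$ rationally independent elements of $V$, and let $R_1,\dots,R_s$ be corresponding polynomials in \eqref{eq-lin}. These are linearly independent over $\Q$, and hence over $\C$. Let $U$ be their complex span. Extend $D$ to $\C[z]$, and let $U_0=\{R\in U:DR=0\}$. By \eqref{eq-lin}, $U_0$ has codimension at most $k$ in $U$.

Let the field automorphisms $\sigma\in\Aut(\C)$ act on the coefficients of polynomials. Then $\sigma U=U$. The subspace $\sigma U_0$ has codimension at most $k$ in $U$, and it is the common kernel in $U$ of the derivations $D_i^\sigma=\sigma D_i\sigma^{-1}$.

The $\C$-linear derivations of $\C(z)$ form a vector space of dimension $d+m$ over $\C(z)$. For each $\sigma$, the derivations $D_1^\sigma,\dots,D_d^\sigma$ span a subspace of dimension $d$. The sum of all these subspaces is therefore already the sum of at most $m+1$ of them. A polynomial annihilated by those $m+1$ subspaces is annihilated by every $D_i^\sigma$. Hence $U_1=\bigcap_\sigma\sigma U_0$ is the intersection of at most $m+1$ of the spaces $\sigma U_0$, and
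\[
s-\dim U_1\le k(m+1).
\]

It remains to see that $U_1=0$. This space is invariant under $\Aut(\C)$. Its reduced echelon basis with respect to $R_1,\dots,R_s$ is therefore fixed by $\Aut(\C)$, and so consists of polynomials with rational coefficients. These polynomials lie in $\ker D$ and vanish at $0$. By Lemma \ref{lem-deg}, the basis is empty.
\end{proof}

\begin{ex}
For $q(n)=n[\sqrt2n]$, take the free tower $P_1=\sqrt2\,t$ and $Q=ty$. The polynomial $ty$ is degenerate, and so is $2\sqrt2\,ty=2t^2+y^2-x^2$. Hence $V\supset\Q(\sqrt2)$, and Proposition \ref{prop-dim} forces equality. This agrees with H{\aa}land's result quoted in the introduction.
\end{ex}

\subsection{Proof of parts (i) and (ii)}

Write $q(n)=Q(z(n))$ for a tower $\T$ of height $m$, with all coefficients in $K$, and apply Lemma \ref{lem-red}. The sets $S_i$ of density zero have no effect on averages. We call the remaining $S_i$ the \emph{pieces}. On $S_i$ we have $q(n)=Q^{(i)}(z^{(i)}(n))$, where $Q^{(i)}=Q\circ\pi_i$.

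Call a piece \emph{bounded} if $Q^{(i)}\in\R[x^{(i)}]$. For every other piece put
\[
V_i=\{\la\in\R:\la Q^{(i)}\text{ is degenerate for }\T_i\}.
\]
By Proposition \ref{prop-dim}, $V_i$ is a $\Q$-subspace of $K$ of dimension at most $m_i+1$. By Lemma \ref{lem-red}(c), the set $E=\{0\}\cup\bigcup_iV_i$ is an $m$-arrangement.

We first check that \emph{$q$ is adequate if and only if no piece is bounded}. On a bounded piece the function $q$ is bounded, so $q$ is not adequate. Suppose that the piece $S_i$ is not bounded, and take $\la>0$ outside $V_i$. By Corollary \ref{cor-weyl}(i), $\la q$ is w.d.\ mod $1$ along $S_i$. Hence $\{n\in S_i:|q(n)|<L\}$ has upper density at most $2\la L$. Since $\la$ can be arbitrarily small, this set has density zero.

Let $q$ be adequate. Suppose that $\la\notin E$, and let $S$ be a cell of $\T$. For each piece, $S\cap S_i$ is a cell of $\T_i$, and $\la q$ is w.d.\ mod $1$ along it by Corollary \ref{cor-weyl}(i). Summing over the pieces shows that $\la q$ is w.d.\ mod $1$ along $S$. If instead $\la\in V_i$, then Corollary \ref{cor-weyl}(ii) gives a cell of $\T_i$ inside $S_i$ along which $\la q$ is not w.d.\ mod $1$. By Lemma \ref{lem-red}(b), this is a cell of $\T$. Thus $E^*(q)=E$, which proves (i).

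Now suppose that $q$ is not adequate, and let $\la\notin E$. Only the bounded pieces contribute to $\Av_ne(\la q(n))$. By \eqref{eq-limit} with $R=0$, their contribution is a finite sum of terms $c\int_Ae(\la F(x))\,dx$, where the constant $c$, the bounded set $A$ and the polynomial $F$ do not depend on $\la$. This sum is an entire function of $\la$. Its value at $0$ is the total density of the bounded pieces, which is positive. Its real zeros therefore form a closed discrete set, and (ii) follows. \qed

\begin{Remark}\label{rem-effective}
Suppose that $K$ is a number field. Lemma \ref{lem-deg} bounds the degree of $R$ in the equations $DP=DR$ and $\la DQ=DR$, independently of $\la$. After expansion in a basis of $K$, these become finite linear systems over $\Q$. Thus the construction in Lemma \ref{lem-red} is effective, and the semialgebraic sets it produces are defined over $K$. Whether such a set has non-empty interior is decidable by Tarski's theorem. So one can decide whether $q$ is adequate, and compute bases of the spaces $V_i$.
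\end{Remark}

\subsection{Every arrangement occurs}

Let $1,\al_1,\dots,\al_s$ be rationally independent, let $\gamma$ be irrational, and let $\chi$ be Riemann integrable on $\mathbb T^s\times\mathbb T$. Then
\begin{equation}\label{eq-kron}
\Av_n e(\eta n)\chi(n\al,n^3\gamma)=
\begin{cases}
\displaystyle\int\chi(x,x')e(a\cdot x)\,dx\,dx'&\text{if }\eta\in a\cdot\al+\Z\text{ with }a\in\Z^s,\\
0&\text{if there is no such }a.
\end{cases}
\end{equation}
For characters $\chi$ this is Weyl's theorem. The general case follows by approximation, because $(n\al,n^3\gamma)$ is well distributed.

The space $\{0\}$ is the exceptional set of $n^2+\sqrt2n$. Let $V$ be a $\Q$-subspace of $\R$ of dimension $s+1\ge1$, and write $V=\omega\spa_\Q\{1,\al_1,\dots,\al_s\}$. Choose a real number $\beta\notin\Q(\al_1,\dots,\al_s)$ and put
\[
q_V(n)=\omega^{-1}\Bigl(n+\beta\sum_{j=1}^s\{\al_jn\}\Bigr).
\]
This is adequate and has $s$ brackets. By \eqref{eq-kron}, $E(q_V)\subset V$. Every non-zero element of $V$ has an integer multiple $\omega\eta$ with $0\ne\eta\in a\cdot\al+\Z$ and $a\in\Z^s$. For this multiple,
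\[
\Av_ne(\omega\eta\,q_V(n))=\prod_{j=1}^s\int_0^1e((a_j+\eta\beta)x)\,dx\ne0,
\]
because $\eta\beta$ is irrational. Hence $E(q_V)=V$.

It remains to treat a union of non-zero subspaces $V_0,\dots,V_{r-1}$ of dimension at most $m$. For $\theta\in\R^r$, define an adequate function by
\[
q(rn+i)=q_{V_i}(n)+\theta_i,\qquad 0\le i<r .
\]
Put $y_1=[n/r]$ and $i=n-ry_1$. Lagrange interpolation gives real polynomials $A,B,C_j,\Theta$ such that
\[
q(n)=A(i)y_1+B(i)\sum_{j=1}^{m-1}\{C_j(i)y_1\}+\Theta(i).
\]
So $q$ is written with $m$ brackets. With $c_i(\la)=\Av_ne(\la q_{V_i}(n))$, we have
\[
\Av_ne(\la q(n))=\frac1r\sum_{i=0}^{r-1}e(\la\theta_i)c_i(\la).
\]
There are only countably many $\la\ne0$ for which some $c_i(\la)$ is non-zero. For each of them, the right side vanishes only on a null set of $\theta$. For $\theta$ outside all these null sets, $E(q)=\bigcup_iE(q_{V_i})=\bigcup_iV_i$. This completes the proof of Theorem A. \qed

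\section{A multidimensional form of Theorem A}\label{sec-B}

\begin{proof}[Proof of Theorem B]
Write $q_1,\dots,q_k,h$ with one tower of height $m$, and apply Lemma \ref{lem-red}. On a piece, these functions are given by polynomials $Q_1,\dots,Q_k,H$ in the variables of a free tower of height at most $m$. The $Q_l$ are linearly independent modulo $\R[x]$, since otherwise a non-trivial combination of the $q_l$ would be bounded on the piece. The set of $\la$ for which $\sum_l\la_lQ_l+H$ is degenerate is either empty or a coset of the space $V$ in Proposition \ref{prop-dim}. For $\la$ outside these finitely many cosets, Corollary \ref{cor-weyl}(i) gives well distribution.

To see that the bound is sharp, let $d=1$, $\theta=2^{1/(m+1)}$ and $K=\Q(\theta)$. Take the tower $P_j=\theta^jt$, $1\le j\le m$. Let $\theta_0^*,\dots,\theta_m^*$ be the basis of $K$ dual to $1,\theta,\dots,\theta^m$ under the trace form, and put
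\[
\xi=\theta_0^*t+\theta_1^*y_1+\dots+\theta_m^*y_m .
\]
For an embedding $\sigma:K\to\C$, duality gives $D\xi^\sigma=\sum_j\sigma(\theta_j^*)\theta^j=1$ if $\sigma=\mathrm{id}$, and $D\xi^\sigma=0$ otherwise. Thus $\xi(z(n))=n+O(1)$, while $\xi^\sigma(z(n))$ is bounded for $\sigma\ne\mathrm{id}$. The functions $q_l(n)=\xi(z(n))^l$, $1\le l\le k$, satisfy the hypothesis of the theorem. Take $h=0$. For $\la\in K^k$,
\[
\sum_l\la_l\xi^l=\mathrm{Tr}_{K/\Q}\Bigl(\sum_l\la_l\xi^l\Bigr)-\sum_{\sigma\ne\mathrm{id}}\sum_l\sigma(\la_l)(\xi^\sigma)^l .
\]
There is $M_0\in\N$ such that the trace has integer coefficients whenever all $\la_l\in M_0\Z[\theta]$. If in addition all $\sigma(\la_l)$ with $\sigma\neq\mathrm{id}$ are small enough, then $\sum_l\la_lq_l(n)$ is always within $1/4$ of an integer, so $\la$ is exceptional.

By Minkowski's theorem, $M_0\Z[\theta]$ has non-zero elements $\beta$ whose other conjugates are arbitrarily small. Hence for every $L\in\N$ there is $\beta\ne0$ such that all the vectors $\la$ with
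\[
\la_l=\beta\sum_{j=0}^ma_{lj}\theta^j,\qquad a_{lj}\in\{1,\dots,L\},
\]
are exceptional. An affine $\Q$-subspace of dimension less than $k(m+1)$ contains at most a proportion $1/L$ of this grid. So finitely many such subspaces cannot cover the exceptional set.
\end{proof}

\begin{cor}\label{cor-torus}
Let $q_1,\dots,q_k$ be as in Theorem B, and let $h_1,\dots,h_k$ be any generalized polynomials. There is a finite-dimensional $\Q$-subspace $V\subset\R$ such that $(\la_1q_1+h_1,\dots,\la_kq_k+h_k)$ is well distributed in $\mathbb T^k$ whenever no $\la_l$ lies in $V$.
\end{cor}

\begin{proof}
Use one tower for all the functions. On each piece, consider the pairs $(\eta,a)\in\R^k\times\Q^k$ for which $\sum_l(\eta_lQ_l+a_lH_l)$ is degenerate. They form a $\Q$-space, which has finite dimension by Proposition \ref{prop-dim}. Let $V$ be spanned by the coordinates $\eta_l$ of all such pairs, over all pieces.

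If well distribution fails, then $\sum_la_l(\la_lq_l+h_l)$ is not w.d.\ mod $1$ for some non-zero $a\in\Z^k$. By Corollary \ref{cor-weyl}(i), every $a_l\la_l$ then lies in $V$. Hence some $\la_l$ lies in $V$.
\end{proof}

The example $q_1=q_2$, $h_1=h_2$ shows that it is not enough here to assume that each $q_l$ is adequate.

\section{Applications to primes and to recurrence}\label{sec-primes}

In this section $d=1$. We need the following statement, which combines Lemmas 5.6 and 5.7 of \cite{BKS} and rests on the work of Green and Tao.

\begin{lemma}[\cite{BKS}]\label{lem-W}
Let $u$ be a generalized polynomial and let $\epsilon>0$. There is $W\in\N$ such that, for all large $L$, the following two averages differ by less than $\epsilon$: the average of $e(u(p))$ over the primes $p\le LW$, and the average of $e(u(Wn+b))$ over $1\le n\le L$ and $1\le b\le W$ with $\gcd(b,W)=1$.
\end{lemma}

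\begin{proof}[Proof of Theorem A$'$]
Apply Lemma \ref{lem-W} to $u=k\la q$, where $k\in\Z\setminus\{0\}$. Each class $W\Z+b$ is a cell and $\la\notin E^*(q)$, so the second average tends to $0$. Rounding the range of summation to a multiple of $W$ affects at most $W$ primes. Hence
\[
\limsup_{J\to\infty}\Bigl|\frac1J\sum_{n\le J}e(k\la q(p_n))\Bigr|\le\epsilon .
\]
Since $\epsilon$ is arbitrary, Weyl's criterion finishes the proof.
\end{proof}

By \cite[Theorem C]{BKS}, averaging recurrence along an adequate generalized polynomial can be tested on all translations of all tori. An example in \cite[Section 6.3]{BKS} shows that no single dimension suffices for every $q$. For a given $q$, however, countably many translations of one torus are enough. Below, $\|u\|$ is the distance from $u$ to $\Z$.

\begin{cor}
Let $q:\Z\to\Z$ be adequate, and let $\omega_1,\dots,\omega_s$ be a basis of $V=\spa_\Q E^*(q)$. The following are equivalent.
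\begin{enumerate}
\item[(i)] For every invertible probability measure preserving system $(X,\mathcal B,\mu,T)$ and every $A\in\mathcal B$ with $\mu(A)>0$, we have $\Av_n\mu(A\cap T^{-q(n)}A)>0$.
\item[(ii)] For all $k\in\N$ and $\epsilon>0$, the set $\{n:\max_j\|q(n)\omega_j/k\|<\epsilon\}$ has positive density.
\end{enumerate}
\end{cor}

\begin{proof}
The set in (ii) is a cell of a suitable tower, so it has a density. To deduce (ii) from (i), take the translation of $\mathbb T^s$ by $(\omega_1,\dots,\omega_s)/k$, and let $A$ be a small neighbourhood of $0$.

Assume (ii). Let $f$ be the projection of $1_A$ onto the closed span of the eigenfunctions with eigenvalues in $e(V)$. Since $V$ is a group, this span is the $L^2$ space of an invariant sub-$\sigma$-algebra. So $f\ge0$ and $f\ne0$. Since $E(q)\subset V$, the spectral theorem gives
\[
\Av_n\mu(A\cap T^{-q(n)}A)=\Av_n\langle f,T^{q(n)}f\rangle .
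\]
All the terms on the right are non-negative. Approximating $f$ by a finite sum of eigenfunctions, we find $k$ and $\epsilon$ such that these terms are at least $\langle f,f\rangle/2$ on the set in (ii).
\end{proof}

\section{Exceptional sets and Diophantine equations}\label{sec-C}

\begin{proof}[Proof of Theorem C]
Let $\kappa=\deg f$, and let $F(a_0,\dots,a_s)=a_0^\kappa f(a_1/a_0,\dots,a_s/a_0)$ be the homogenization of $f$. Put $w(0)=1$ and $w(a)=(2\pi a)^{-2\kappa-2}$ for $a\in\Z\setminus\{0\}$. By the Fourier expansion of the Bernoulli polynomials,
\[
\varphi(x):=\sum_{a\in\Z}w(a)e(ax)=1+\frac{(-1)^{\kappa}B_{2\kappa+2}(x)}{(2\kappa+2)!}\qquad(0\le x\le1).
\]
On $[0,1]^{s+1}$ define
\[
\rho(x_0,\dots,x_s)=\frac12+\epsilon\Bigl((-1)^\kappa F(\partial_{x_0},\dots,\partial_{x_s})^2\prod_{j=0}^s\varphi(x_j)+\prod_{j=1}^s\varphi(x_j)\Bigr),
\]
where $\epsilon>0$ is rational and so small that $0<\rho<1$. Then $\rho$ is a polynomial with rational coefficients. The series for $\varphi$ may be differentiated termwise $2\kappa$ times. Hence, for non-zero $a\in\Z^{s+1}$,
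\begin{equation}\label{eq-rho}
\int_{[0,1]^{s+1}}\rho(x)e(a\cdot x)\,dx=\epsilon\bigl((2\pi)^{2\kappa}F(a)^2+1_{\{a_0=0\}}\bigr)\prod_{j=0}^sw(a_j).
\end{equation}
This vanishes if and only if
\begin{equation}\label{eq-zero}
a_0\ne0\quad\text{and}\quad f(a_1/a_0,\dots,a_s/a_0)=0 .
\end{equation}

Let
\[
S=\bigl\{n\in\Z:\{\al_0n^3\}<\rho(\{\al_0n\},\dots,\{\al_sn\})\bigr\},\qquad
q(n)=\begin{cases}n,&n\in S,\\ n^2,&n\notin S.\end{cases}
\]
We have $1_S(n)=-\bigl[\{\al_0n^3\}-\rho(\{\al_0n\},\dots,\{\al_sn\})\bigr]$. So $q$ is an adequate generalized polynomial with coefficients in $\Q(\al_0,\dots,\al_s)$. It is integer-valued, and hence $\Q\subset E(q)$.

Let $\la$ be irrational, and write $\al=(\al_0,\dots,\al_s)$. By Weyl's theorem, $(n\al,n^3\al_0,n^2\la)$ is well distributed in $\mathbb T^{s+3}$. Therefore $\Av_n(1-1_S(n))e(\la n^2)=0$, and
\[
\Av_ne(\la q(n))=\Av_n1_S(n)e(\la n).
\]
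By \eqref{eq-kron}, this equals \eqref{eq-rho} if $\la\in a\cdot\al+\Z$ with $a\in\Z^{s+1}$, and it is zero if there is no such $a$.

Apply this to all non-zero integer multiples of $\la$. If $\la\notin V$, we find that $\la\notin E(q)$. Otherwise $\la=b+a\cdot\al$ with $b\in\Q$ and $0\ne a\in\Q^{s+1}$. Condition \eqref{eq-zero} is unchanged when $a$ is rescaled, so $\la\notin E(q)$ if and only if $a$ satisfies \eqref{eq-zero}. This is the stated description of $E(q)$.
\end{proof}

\begin{Remark}\label{rem-h10}
Take for $\al_0,\dots,\al_s$ the square roots of distinct primes. Then $q$ has algebraic coefficients and can be computed from $f$. The set $E(q)$ contains the complement of a hypersurface in $V$, so it is not covered by finitely many proper subspaces of $V$. Hence \emph{$E(q)$ is a finite union of $\Q$-subspaces if and only if $f$ has no rational zero}. The recent preprint \cite{O} states that no algorithm decides whether an integer polynomial has a rational zero. Granting that result, no algorithm decides whether $E(q)$ is a finite union of subspaces. Nothing else in this paper depends on \cite{O}.

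The undecidability of the existence of integer zeros \cite{Mat} gives a statement independent of that preprint. No algorithm decides, given $q$ and $\al_0,\dots,\al_s$, whether $\la q$ is uniformly distributed mod $1$ for some $\la\in\al_0+\Z\al_1+\dots+\Z\al_s$. By contrast, $E^*(q)$ is computable (Remark \ref{rem-effective}).
\end{Remark}

\end{document}
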